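\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[teo]{Remark}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\rp}{Re}
\newcommand{\real}{\mathbf{R}}
\newcommand{\torus}{\mathbf{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf Sheared Brownian gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Brownian particles in dimension $d\ge2$ that interact through weak short range forces and are advected by a shear flow. The main example is a smooth Widom--Rowlinson gas at high temperature. The flow breaks detailed balance at the scale of the interaction, and the invariant measures are not explicit. We prove that there is exactly one homogeneous stationary state for each density and each shear rate, with a threshold on the coupling that depends on neither. For Couette and Poiseuille channels whose walls are particle reservoirs we then prove local equilibrium and the hydrostatic and hydrodynamic limits. Transport across the flow is driven by the particle stress, as postulated in the suspension balance model. Finally, we show that the homogeneous states become Poissonian at large shear rate, and deduce that a dilute gas in a strong Poiseuille flow migrates to the center of the channel.
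\end{abstract}

\section{Introduction}

A conductor between two thermostats and a fluid sheared between two plates are the standard examples of stationary non-equilibrium states. They differ in an essential respect. When a large diffusive system is driven only from its boundary the gradients are small, the local statistics are Gibbsian, and the macroscopic laws involve only equilibrium quantities, see \cite{mft}. When the shear rate is comparable to the microscopic relaxation rate, the local ensembles are themselves unknown. Even the existence of an equation of state must then be deduced from the dynamics.

Bertini and Posta \cite{BP} constructed particle reservoirs for independent Brownian motions on an interval, as the first step of a program on driven models in the continuum. Our purpose is to treat an interacting gas that is driven both by such reservoirs and by a flow. The density, the range and strength of the forces, and the shear rate are all kept fixed in microscopic units as the system grows.

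We first consider a uniform shear of rate $\gamma$ in $\real^d$. Among translation invariant laws with finite second moments, the ergodic stationary states form a family $\mu_{\rho,\gamma}$ with exactly one member for each density $\rho$ (Theorem~\ref{t:ens}). They define a stress tensor $\Pi(\rho,\gamma)$. We next place the gas in a channel, with the flow in direction $1$ and the reservoirs on two walls orthogonal to direction $2$. The local statistics converge to the states $\mu_{\rho,\gamma}$ and the density solves a nonlinear Kolmogorov equation (Theorem~\ref{t:hyd}). In the stationary regime, the quantity that interpolates linearly between the reservoirs is the normal stress $\Pi_{22}$ (Theorem~\ref{t:sta}). For the ideal gas of \cite{BP} it reduces to the density.

That particles move across the flow down the gradient of their stress is the basic postulate of the \emph{suspension balance model} \cite{NB,WZB}. It is used to explain the observed migration of particles toward regions of low shear \cite{LA,FAWM}. We prove that this effect occurs in the present model. The states $\mu_{\rho,\gamma}$ converge to the Poisson process as $|\gamma|\to\infty$ (Theorem~\ref{t:poi}). It follows that in a strong Poiseuille flow between equal dilute reservoirs the density is higher at the center of the channel than away from it (Theorem~\ref{t:mig}).

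The entropy method is not available, for lack of a reference measure, and we assume no monotonicity. The main tool is an estimate for the effect of one additional particle, regarded as a function of its position. By action and reaction, the forces enter its equation only through differences between the gradients with respect to two nearby particles. As the particles are indistinguishable, these differences are controlled by second derivatives, which a hypocoercive energy dissipates uniformly in $\gamma$. This gives uniqueness. Existence at every density is obtained afterwards, from the channel.

The results are perturbative in the coupling. We require that the total force due to one more particle is small in every configuration. This covers the Widom--Rowlinson interaction \cite{WR} with a smooth profile, and a class of pair potentials cut off at high density. It does not cover hard cores or pair potentials without cutoff. The flow is imposed, and hydrodynamic interactions are neglected.

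Infinite systems of interacting Brownian particles were constructed in \cite{La,Fr}. Their hydrodynamic limit in the reversible case is studied in \cite{Va,Uc}, by the method of \cite{GPV}, from which we take the idea of the one block estimate. For attractive lattice systems an Euler limit without explicit invariant measures is proven in \cite{BGRS}. Steady states of finitely many particles in a flow are analyzed in \cite{JS,DG}. The closest precedent of our strategy is \cite{FS}, where an energy estimate gives both the classification of the stationary states and the hydrodynamics of convex interface models. Our gradient estimate is a computation in the manner of \cite{BE}. The energy is of the type developed in \cite{Vi,BCZ,CZG}, see also \cite{He}, and the maximal regularity it yields is the analogue of \cite{Bo}.

\section{Construction and homogeneous states}
\label{s:con}

Let $d\ge2$. A configuration is a locally finite sum $\omega=\sum_i\delta_{x_i}$, and we use the vague topology. We write $|\omega|$ for the number of particles, $\tau_x\omega$ for the configuration seen from $x$, $\Lambda_R:=[-R/2,R/2)^d$, and
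\[
D_zf(\omega):=f(\omega+\delta_z)-f(\omega).
\]
Let $b(x,\omega)\in\real^d$ be the force exerted by $\omega$ on a further particle at $x$. The force on the $i$-th particle, and its change when a particle is added at $z$, are
\[
b_i(\omega):=b(x_i,\omega-\delta_{x_i}),\qquad
\beta_i(\omega,z):=b(x_i,\omega-\delta_{x_i}+\delta_z)-b_i(\omega).
\]
We make the following assumptions, in which $\epsilon$ is the coupling.
\begin{itemize}
\item[(F1)] $b$ is translation invariant, smooth in the positions, and depends only on the particles at distance less than $1$ from $x$. Moreover $\sup_{x,\omega}\sum_j|\nabla_{x_j}b(x,\omega)|<\infty$.
\item[(F2)] $\sum_ib_i(\omega)=0$ for each finite $\omega$.
\item[(F3)] $\sum_i|\partial_z^\alpha\beta_i(\omega,z)|\le\epsilon$ for all $\omega$, $z$, and $|\alpha|\le d$.
\end{itemize}
In particular
\begin{equation}
\label{e:ar}
b(z,\omega)=-\sum_i\beta_i(\omega,z),\qquad |b|\le\epsilon .
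\end{equation}

\begin{re}
\label{r:wr}
The forces need not derive from a potential, but the main examples do. Let $\chi\not\equiv0$ be smooth, radial, non-increasing, and zero for $|x|\ge1/2$. Let $\Psi$ be smooth on $[0,\infty)$, with $\Psi(0)=0$ and $|\Psi^{(n)}(v)|\le C_ne^{-v}$ for $n\ge2$. Set
\[
\mc H(\omega):=\vartheta\int\Psi\big(\chi*\omega(y)\big)\,dy,\qquad b_i:=-\nabla_{x_i}\mc H .
\]
As shown in Appendix~\ref{a:wr}, (F1)--(F3) hold with $\epsilon$ proportional to the inverse temperature $\vartheta$. The choice $\Psi(v)=1-e^{-v}$ gives the Widom--Rowlinson gas with profile $\chi$. If $\Psi(v)=v^2/2$ up to some level and is eventually affine, we get the pair potential $\vartheta\,\chi*\chi$ with a cutoff at high density.
\end{re}

Given $\gamma\in\real$, let $Ax:=\gamma x_2e_1$. The uniformly sheared gas $\omega_t=\sum_i\delta_{X_i(t)}$ solves
\begin{equation}
\label{e:sde}
dX_i=\big(AX_i+b_i(\omega_t)\big)\,dt+\sqrt2\,dB_i,
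\end{equation}
where the $B_i$ are independent Brownian motions.

Let $\Phi$ be a smooth translation invariant function of finite configurations, with $\Phi(0)=0$. We call it an \emph{additive observable} of range $r$ if $D_z\Phi(\omega)$ depends only on the particles within distance $r$ of $z$, vanishes if there are none, and
\[
\|\Phi\|:=\max_{|\alpha|\le d}\,\sup_{\omega,z}|\partial_z^\alpha D_z\Phi(\omega)|<\infty .
\]
Order the particles by independent uniform marks and let $\omega_{<j}$ consist of those preceding $x_j$. The \emph{share} $\phi_j(\omega)$ of the $j$-th particle is the mean of $D_{x_j}\Phi(\omega_{<j})$ over the marks, that is, its Shapley value. Then $\Phi=\sum_j\phi_j$. The shares are local, continuous, and bounded by $\|\Phi\|$, so they make sense for infinite configurations. For a translation invariant law $\nu$ of finite intensity we set
\[
\Phi[\nu]:=\int\nu(d\omega)\sum_{x_j\in\Lambda_1}\phi_j(\omega).
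\]

\begin{lemma}
\label{l:dyn}
Let $\omega$ be independent of the $B_i$, with $\sup_x\E\omega(x+\Lambda_1)<\infty$. Then \eqref{e:sde} has a.s.\ a unique solution starting from $\omega$. It is the limit of the solutions starting from the restrictions of $\omega$ to any sequence of cubes exhausting $\real^d$.

If the law $\nu$ of $\omega$ is translation invariant, then the law $\nu_t$ of $\omega_t$ is translation invariant with the same intensity, and it is ergodic under translations if $\nu$ is. Moreover, if $\omega^R_t$ starts from the restriction to $\Lambda_R$, then for each additive $\Phi$
\begin{equation}
\label{e:loc}
\lim_{R\to\infty}R^{-d}\E\Phi(\omega^R_t)=\Phi[\nu_t].
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_i$ be the solutions with $b=0$. The mean number of them that meet a bounded set before time $T$ is finite. For any solution, $\xi_i(t):=X_i(t)-Y_i(t)=\int_0^te^{(t-s)A}b_i\,ds$ is bounded and Lipschitz on $[0,T]$, uniformly in $i$. Hence each $b_i$ involves a finite set of labels, determined by $Y$. By (F1) the forces are Lipschitz for the supremum norm over the labels, and Gronwall's lemma for $\sup_i|\xi_i-\xi_i'|$ gives uniqueness. By Ascoli's theorem the finite systems have limit points, and these are solutions.

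If $(X_i)$ is a solution, so is $(X_i+e^{tA}y)$. Thus $\omega_t$ is a function of $\omega$, marked with the $B_i$, that turns the translation by $y$ into the translation by $e^{tA}y$. Independent marks preserve invariance and ergodicity. Since $e^{-tA}X_i(t)-x_i$ is unchanged by translations and $\det e^{tA}=1$, the mass transport principle gives $\E\sum_{x_i\in\Lambda_R}\phi_i(\omega_t)=R^d\Phi[\nu_t]$, and likewise the conservation of the intensity. By the first part and dominated convergence under the Palm measure, $\phi_i(\omega_t^R)-\phi_i(\omega_t)$ is small in mean when $x_i\in\Lambda_R$ is far from the boundary. This proves \eqref{e:loc}.
\end{proof}

We use two kinds of observables. For $0\le p\in C_c^\infty(\real^d)$ let
\[
\Phi_p(\omega):=\int\big(1-e^{-\tau_y\omega(p)}\big)\,dy-|\omega|\int(1-e^{-p}).
\]
By \eqref{e:loc} with $t=0$, if $\nu$ has intensity $\rho$ then $\Phi_p[\nu]=1-\nu(e^{-\omega(p)})-\rho\int(1-e^{-p})$. At given intensity, the $\Phi_p$ therefore determine laws and their weak convergence. The other observable is the matrix valued \emph{virial} $\mc V(\omega):=\sum_ib_i\otimes x_i$. By \eqref{e:ar},
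\begin{equation}
\label{e:vir}
D_z\mc V(\omega)=\sum_i\beta_i(\omega,z)\otimes(x_i-z).
\end{equation}
Hence $\mc V$ has range $2$ and $\|\mc V\|\le C\epsilon$. Its shares, denoted by $\sigma_j$, satisfy $|\sigma_j|\le\epsilon$.

A \emph{state} is a translation invariant law under which $\omega(\Lambda_1)$ has a finite second moment. By the ergodic theorem, $R^{-d}\omega(\Lambda_R)$ converges a.s.\ and in $L^2$ to a limit $\rho(\omega)$. If this is a constant $\rho$, we say that the state has density $\rho$. A state is stationary if $\nu_t=\nu$ for all $t$.

\begin{teo}
\label{t:ens}
There are $\epsilon_0,C>0$, depending only on $d$, such that the following holds for $\epsilon\le\epsilon_0$. For each $\gamma\in\real$ and $\rho\ge0$ there is exactly one stationary state $\mu_{\rho,\gamma}$ with density $\rho$. It is ergodic under translations, and every stationary state is a mixture of the $\mu_{\rho,\gamma}$, $\rho\ge0$. If $\nu$ is any state with density $\rho$, then $T^{-1}\int_0^T\nu_t\,dt\to\mu_{\rho,\gamma}$ weakly. The function $\Sigma(\rho,\gamma):=\mc V[\mu_{\rho,\gamma}]$ is continuous and
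\begin{equation}
\label{e:lip}
|\Sigma(\rho,\gamma)-\Sigma(\rho',\gamma)|\le C\epsilon\,\big(1\wedge(\rho+\rho')\big)^{1/2}\,|\rho-\rho'| .
\end{equation}
\end{teo}

Existence and continuity are deferred to Section~\ref{s:cha}; the rest is proven in Section~\ref{s:gra}. The \emph{stress} is $\Pi(\rho,\gamma):=\rho I+\Sigma(\rho,\gamma)$. We take $C\epsilon_0\le1/2$, so that for $\lambda\ge0$ the equation $\Pi_{22}(\rho,\gamma)=\lambda$ has a unique solution $\bar\rho(\lambda,\gamma)$.

\section{Gradient estimate and uniqueness}
\label{s:gra}

In this section $C$ depends only on $d$ and on the range of the observable. In particular it does not depend on $\gamma$ or on the time horizon $T$.

\subsection{Effect of an additional particle}

Call a multi-index $\alpha$ \emph{tangential} if $\alpha_2=0$ and $|\alpha|\le d$. The corresponding derivatives commute with the free generator $\mc A:=\Delta+\gamma z_2\partial_1$. Summing over tangential $\alpha$, set $\|g\|_X^2:=\sum_\alpha\|\partial^\alpha g\|_{L^2(\real^d)}^2$ and $w(k):=\sum_\alpha k^{2\alpha}$. Let also
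\[
K_T(k):=\frac1{\big(1+T|k|^2+T|\gamma k_1|^{2/3}\big)\,w(k)}.
\]
This function is continuous, and its suprema over the unit cubes of the lattice are summable. We use the pair of dual norms
\[
\|g\|_T^2:=\frac1{T}\int\frac{|\hat g|^2}{K_T}\frac{dk}{(2\pi)^d},\qquad
\|\zeta\|_{T,*}^2:=T\int K_T|\hat\zeta|^2\frac{dk}{(2\pi)^d}.
\]
Point masses have a finite dual norm, and $\|g\|_T\ge\|\nabla g\|_X$.

Take the Fourier transform in all the variables but $z_2$, integrate the form of Lemma~\ref{l:hyp} against $w$, and add $T^{-1}\|g\|_X^2$. Since $\ip{g}{\mc Ag}_X\le0$, we obtain a quadratic form $\mc E$ with $C^{-1}\|g\|_T^2\le\mc E(g)\le C\|g\|_T^2$ and such that, for Schwartz functions $g$ and $F$,
\begin{equation}
\label{e:ene}
2\mc E(g,\mc Ag+F)\le-C^{-1}\|\nabla^2g\|_X^2+T^{-1}\mc E(g)+C\|F\|_X^2 .
\end{equation}

\begin{pro}
\label{p:gra}
Let $\Phi_t$ be either $\psi(t)\Phi$, with $\psi$ continuous and $\Phi$ additive, or $\omega(F_t)$, with $F\in C_c^\infty((0,T)\times\real^d)$. For finite $\omega$ and $t\in[0,T]$ set
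\[
f_t(\omega):=\E_\omega\int_t^T\Phi_s(\omega_{s-t})\,ds,\qquad g_t(\omega,z):=D_zf_t(\omega).
\]
If $\epsilon$ is small enough, depending only on $d$, then
\[
\|g_t(\omega,\cdot)\|_T^2\le C\,\E_\omega\int_t^T\|D\Phi_s(\omega_{s-t})\|_X^2\,ds .
\]
\end{pro}

\begin{proof}
Fix $|\omega|$. The noise is additive and the drift has bounded derivatives, so the derivatives of the stochastic flow are bounded by deterministic constants. The added particle contributes nothing unless its free path comes within a fixed distance of another free path, or of the support of $F$. Each space derivative of $g$ is thus bounded by a constant times the probability of this event. Hence $g$ is a Schwartz function of $z$ that depends smoothly on $\omega$, and the Sobolev norms of $g$ and $\nabla_ig$ are bounded in $\omega$. This justifies the computations below.

Let $\mc L$ be the generator of \eqref{e:sde}, acting on $\omega$. Subtract the backward equations for $f$ at $\omega+\delta_z$ and at $\omega$. By \eqref{e:ar},
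\begin{equation}
\label{e:g}
(\partial_t+\mc L+\mc A_z)g=-\Xi-D\Phi_t,\qquad \Xi:=\sum_i\beta_i(\omega,z)\cdot v_i(z),
\end{equation}
where $v_i(z):=(\nabla_i-\nabla_z)f_t(\omega+\delta_z)$. Since $f$ is symmetric in the particles,
\[
v_i(x_i)=0,\qquad\text{and moreover}\qquad\nabla_zv_i=\nabla_z\nabla_ig-\nabla_z^2g .
\]
Let $Y^2:=\sum_\alpha\big(|\partial^\alpha\nabla_z^2g|^2+\sum_i|\partial^\alpha\nabla_z\nabla_ig|^2\big)$, the sum being over tangential $\alpha$. For tangential $\alpha\neq0$ we have $|\partial^\alpha v_i|\le CY$. Next, on a cube $Q$ of side $2$, the one dimensional Sobolev inequality in each variable and the Poincar\'e inequality give
\begin{equation}
\label{e:sob}
\big(\osc_Qv\big)^2\le C\sum_{0\neq\alpha\in\{0,1\}^d}\int_Q|\partial^\alpha v|^2 .
\end{equation}
Hence $|v_i(z)|^2\le C\int_{z+\Lambda_2}Y^2$ whenever $|z-x_i|\le1$. These bounds do not depend on $i$, so the Leibniz rule and (F3) yield
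\[
\|\Xi\|_X^2\le C\epsilon^2\Big(\|\nabla_z^2g\|_X^2+\sum_i\|\nabla_z\nabla_ig\|_X^2\Big).
\]
By \eqref{e:g} and \eqref{e:ene}, for small $\epsilon$,
\[
(\partial_t+\mc L)\mc E(g)=2\sum_i\mc E(\nabla_ig)-2\mc E(g,\mc Ag+\Xi+D\Phi_t)
\ge-\frac{\mc E(g)}T-C\|D\Phi_t\|_X^2 .
\]
Since $g_T=0$, It\^o's formula for $e^{t/T}\mc E(g_t(\omega_t))$ concludes the proof.
\end{proof}

\subsection{Comparison of two states}

To pass from one particle to a whole configuration we interpolate by thinning.

\begin{lemma}
\label{l:int}
If $\omega,\omega'$ are finite configurations, then
\[
|f(\omega)-f(\omega')|\le\sup_{\eta\le\omega+\omega'}\|Df(\eta)\|_T\,
\Big(\|\omega-\omega'\|_{T,*}+\pi\,\|\delta_0\|_{T,*}\sqrt{|\omega|+|\omega'|}\Big).
\]
\end{lemma}

\begin{proof}
Form $\eta_\theta$ by keeping, independently, each particle of $\omega$ with probability $1-\theta$ and each particle of $\omega'$ with probability $\theta$. By the Margulis--Russo formula,
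\[
\frac d{d\theta}\E f(\eta_\theta)=\E\int D_zf(\eta_\theta)\,\zeta_\theta(dz),\qquad
\zeta_\theta:=\frac{\xi'}{1-\theta}-\frac{\xi}{\theta},
\]
where $\xi,\xi'$ are the discarded parts of $\omega,\omega'$. The mean of $\zeta_\theta$ is $\omega'-\omega$. Its coefficients are independent, with variance at most $1/(\theta(1-\theta))$. Therefore
\[
\E\|\zeta_\theta\|_{T,*}^2\le\|\omega-\omega'\|_{T,*}^2+\|\delta_0\|_{T,*}^2\,\frac{|\omega|+|\omega'|}{\theta(1-\theta)},
\]
and it remains to integrate in $\theta$.
\end{proof}

A state has a spectral measure $S$, defined by $\Var\omega(j)=(2\pi)^{-d}\int|\hat j|^2dS$, see \cite[\S8.2]{DVJ}. The mass of any unit cube under $S$ is at most $C\E\omega(\Lambda_1)^2$. If the density is constant then $S(\{0\})=0$.

\begin{pro}
\label{p:sta}
Let $\nu,\nu'$ be states with densities $\rho,\rho'$ and spectral measures $S,S'$. For each additive $\Phi$ and $T>0$,
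\begin{multline*}
\frac1T\int_0^T\big|\Phi[\nu_t]-\Phi[\nu_t']\big|^2dt\\
\le C\|\Phi\|^2\big(1\wedge(\rho+\rho')\big)
\Big(|\rho-\rho'|^2+\int K_T\,\big(dS+dS'+(\rho+\rho')\,dk\big)\Big).
\end{multline*}
\end{pro}

\begin{proof}
Let $\omega,\omega'$ be samples of $\nu,\nu'$ restricted to $\Lambda_R$, and $n:=|\omega|+|\omega'|$. Apply Proposition~\ref{p:gra} with $\int\psi^2=1$. For $\eta\le\omega+\omega'$, the function $D\Phi(\eta_t)$ is supported in the $r$-neighborhood of $\eta_t$, whose volume is at most $Cn$. The displacements $e^{-tA}X_i(t)-x_i$ have uniform Gaussian tails. So the mean of this volume is also at most $|e^{tA}\Lambda_{2R}|+n\,o(1)$ as $R\to\infty$. Hence
\[
\limsup_{R\to\infty}R^{-d}\E\sup_{\eta\le\omega+\omega'}\|g_0(\eta,\cdot)\|_T^2\le C\|\Phi\|^2\big(1\wedge(\rho+\rho')\big).
\]
Since $K_T\le1$, we have $\|\ind_{\Lambda_R}\|_{T,*}^2\le TR^d$. If $\mc F_R$ is the Fej\'er kernel,
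\[
R^{-d}\E\|\omega-\rho\ind_{\Lambda_R}\|_{T,*}^2=\frac T{(2\pi)^{d}}\int\mc F_R*K_T\,dS\longrightarrow\frac T{(2\pi)^{d}}\int K_T\,dS ,
\]
by the summability of $K_T$ and the bound on $S$. The same holds for $\omega'$. Now use Lemma~\ref{l:int} for $f_0$, the Cauchy--Schwarz inequality, and \eqref{e:loc}. We find that $\big|\int_0^T\psi\,(\Phi[\nu_t]-\Phi[\nu_t'])\,dt\big|^2$ is at most $T$ times the stated bound. The claim follows by optimizing over $\psi$.
\end{proof}

Let $\mc R_\gamma$ be the set of $\rho$ for which a stationary state with density $\rho$ exists. Clearly $0\in\mc R_\gamma$.

\begin{pro}
\label{p:uni}
Apart from the continuity in $\gamma$, the statements of Theorem~\ref{t:ens} hold with $\rho,\rho'$ restricted to $\mc R_\gamma$.
\end{pro}

\begin{proof}
As $T\to\infty$, $K_T$ decreases to $\ind_{\{0\}}$, so the last integral in Proposition~\ref{p:sta} vanishes. The choice $\Phi=\Phi_p$ gives uniqueness and convergence, and $\Phi=\mc V$ gives \eqref{e:lip}.

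Let $\mu=\int\nu^a\,m(da)$ be the ergodic decomposition of $\mu=\mu_{\rho,\gamma}$. Almost every $\nu^a$ is a state with density $\rho$. By Lemma~\ref{l:dyn}, $\mu=\int\nu_t^a\,m(da)$ is again the ergodic decomposition. Hence $\int|\Phi_p[\nu_t^a]-\Phi_p[\mu]|^2m(da)$ does not depend on $t$. Its time average tends to $0$ by Proposition~\ref{p:sta} and dominated convergence. Thus $\nu^a=\mu$ for almost every $a$.

Finally, Lemma~\ref{l:dyn} applied to the ergodic components of any state shows that $\rho(\omega_t)=\rho(\omega)$ a.s. The conditional laws of a stationary state given $\rho(\omega)$ are therefore stationary states with constant density.
\end{proof}

\section{Boundary driven channel}
\label{s:cha}

\subsection{The process and its limits}

Let $L$ be a large integer, $\torus_L$ the circle of length $L$, and
\[
\Omega_L:=\torus_{L^3}\times(0,L)\times\torus_L^{d-2},\qquad\Omega:=\Omega_1 .
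\]
The macroscopic position of $x\in\Omega_L$ is $[x]:=(x_1/L^3,x_2/L,\dots,x_d/L)\in\Omega$. Given $U\in C^\infty[0,1]$, we replace $Ax$ in \eqref{e:sde} by $L\,U(x_2/L)\,e_1$. The local shear rate $U'$ is then of order one, and in the diffusive time $L^2$ the flow covers a distance of order $L^3$. We assume that either $U$ is constant or $|U'|+|U''|>0$ on $[0,1]$, and set
\[
h_0:=\max\big(|U'|+|U''|+|U'''|\big),\qquad\Theta:=\frac{h_0}{\min(|U'|+|U''|)},
\]
with $\Theta:=1$ for constant $U$. Whatever their strength, Couette flows have $\Theta=1$ and Poiseuille flows $U(y)=\alpha y(1-y)$ have $\Theta=3/2$.

The reservoirs follow the graphical construction of \cite[\S3.2]{BP}. Particles are absorbed at the walls $x_2\in\{0,L\}$. They are injected on the planes $x_2=1$ and $x_2=L-1$ by Poisson processes with rates $\lambda_0,\lambda_1\ge0$ per unit area. The gas is ideal in the two boundary layers: if $\omega^\circ$ is the restriction of $\omega$ to $\{1<x_2<L-1\}$, its particles feel the forces $b_i(\omega^\circ)$, and the others feel none. We set $\bar\lambda(y):=\lambda_0(1-y)+\lambda_1y$.

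The drift is bounded, so the process is well defined in law by Girsanov's theorem. A particle is certainly absorbed once its own Brownian motion has made, in one of the successive unit time intervals, an increment larger than $L+1$ in direction $2$. Thus $|\omega_t|$ is dominated by an infinite server queue with geometric service times. The empty configuration is then positive recurrent. So there is a unique stationary law $\nu_L$, under which $|\omega|$ has all moments.

Let $\pi^L(\omega):=|\Omega_L|^{-1}\sum_i\delta_{[x_i]}$. In the next two theorems $\epsilon\le\epsilon_1$, where $\epsilon_1>0$ depends only on $d$ and $\Theta$.

\begin{teo}
\label{t:sta}
For $u\in\Omega$ let $\rho(u)$ be the solution of
\begin{equation}
\label{e:sta}
\Pi_{22}\big(\rho(u),U'(u_2)\big)=\bar\lambda(u_2).
\end{equation}
Under $\nu_L$, as $L\to\infty$, $\pi^L(J)\to\int J\rho\,du$ in $L^1$ for each $J\in C_c(\Omega)$. Moreover, if $x$ is uniform in $\Omega_L$, then $([x],\tau_x\omega)$ converges in law to $(u,\eta)$, where $u$ is uniform and, given $u$, $\eta$ has law $\mu_{\rho(u),U'(u_2)}$.
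\end{teo}

\begin{re}
By (F2) the sum of the second coordinates of the particles has no drift. Its stationarity shows that the mean current across the channel is $(\lambda_0-\lambda_1)/L$ per unit area. Hence \eqref{e:sta} is Fick's law: the rescaled current equals $-\partial_2\Pi_{22}(\rho,U')$.
\end{re}

The hydrodynamic equation is
\begin{equation}
\label{e:pde}
\partial_t\rho+U(u_2)\,\partial_1\rho=\sum_{i,j\ge2}\partial_i\partial_j\Pi_{ij}\big(\rho,U'(u_2)\big),
\qquad\Pi_{22}=\bar\lambda\ \text{ on the walls}.
\end{equation}
Let $\nabla_\perp:=(\partial_2,\dots,\partial_d)$, and set $\Sigma:=0$ for $\rho<0$. For $F\in L^2((0,T)\times\Omega)$ let $G$ solve $(\partial_t+U\partial_1+\Delta_\perp)G=-F$, with $G=0$ on the walls and at time $T$. For each Fourier mode in the periodic variables this is a one dimensional parabolic problem, and Lemma~\ref{l:hyp} with $L=1$ gives $\|\nabla_\perp^2G\|+\|G_0\|\le C\|F\|$. We say that $\rho\in L^2((0,T)\times\Omega)$ is a weak solution of \eqref{e:pde} with initial datum $\rho_0\in L^2(\Omega)$ if, for all $F$,
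\begin{equation}
\label{e:wea}
\ip\rho F=\int\rho_0G_0\,du-\ip{\bar\lambda}{\partial_2^2G}+\sum_{i,j\ge2}\ip{\Sigma_{ij}(\rho,U')}{\partial_i\partial_jG}.
\end{equation}
By \eqref{e:lip}, for small $\epsilon$ the right hand side defines a contraction of $L^2$. There is thus exactly one weak solution.

\begin{teo}
\label{t:hyd}
Let $U$ be non-constant. Start the process from configurations $\omega^L$ such that $\pi^L(\omega^L)\to\rho_0\,du$ weakly and $\sum_Q\omega^L(Q)^2=O(|\Omega_L|)$, the sum being over the unit cubes of the lattice. Let $\rho$ be the weak solution of \eqref{e:pde}. Then, for $J\in C_c([0,T]\times\Omega)$,
\[
\int_0^T\pi^L(\omega_{L^2s})(J_s)\,ds\longrightarrow\int_0^T\!\!\int J\rho\,du\,ds\qquad\text{in }L^1 .
\]
Moreover, if $(s,x)$ is uniform in $[0,T]\times\Omega_L$, then $(s,[x],\tau_x\omega_{L^2s})$ converges in law to $(s,u,\eta)$, where, given $(s,u)$, $\eta$ has law $\mu_{\rho(s,u),U'(u_2)}$.
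\end{teo}

The two theorems and the missing part of Theorem~\ref{t:ens} are proven together. To avoid circularity, we assume for the moment only the following.
\begin{itemize}
\item[($*$)] We are given a continuous function $\Sigma$ on $\real\times U'([0,1])$ that is $C\epsilon$-Lipschitz in $\rho$, vanishes for $\rho\le0$, and equals $\mc V[\mu_{\rho,\gamma}]$ for $\rho\in\mc R_\gamma$.
\end{itemize}
For linear $U$ such a function exists, by Proposition~\ref{p:uni} and Lipschitz extension. We observe the process up to a time $\mc T$, set $\mc N:=(\mc T|\Omega_L|)^{1/2}$, and distinguish two cases.
\begin{itemize}
\item[(H)] The setting is that of Theorem~\ref{t:hyd}, and $\mc T=L^2T$.
\item[(S)] The process is stationary and $\rho$ solves \eqref{e:sta}. We choose $\mc T$ so large that $L^2(\E|\omega_0|^2+|\Omega_L|)=o(\mc N^2)$. If $U(y)=\gamma y$, we allow the flow in $\Omega_L$ to have a rate $\gamma_L\to\gamma$.
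\end{itemize}
In both cases $\varrho(t,x):=\rho(t/L^2,[x])$ is the profile in microscopic units. From now on $C$ depends only on $d$ and $\Theta$. Constants $C'$ may depend on all the data, but not on $L$ or on the scales $\ell,r$ below.

\subsection{Tightness}

Fix $h\ge1+h_0$, and also $h\ge1+\sup_L|\gamma_L|$ if the rate varies. For $\ell\ge1$ consider the block $Q_\ell:=[-h\ell^3,h\ell^3]\times[-\ell,\ell]^{d-1}$. Let $j_\ell$ be smooth even probability densities supported in $\frac13Q_\ell$, all obtained by rescaling one function that is positive at the origin. The local density and stress are
\[
n_\ell:=j_\ell*\omega_t^\circ,\qquad s_\ell:=j_\ell*\sum_{x_i\in\omega_t^\circ}\sigma_i(\omega_t^\circ)\,\delta_{x_i},\qquad|s_\ell|\le\epsilon n_\ell .
\]
Norms and scalar products are those of $L^2((0,\mc T)\times\Omega_L')$, where $\Omega_L'$ is the channel enlarged to $-L/2<x_2<3L/2$. Functions on $\Omega_L$ are extended by zero, except for the derivatives of the test function $G$ below, which are extended by even reflection. We shall use that
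\begin{equation}
\label{e:j}
j_\ell\le C|Q_\ell|^{-1}\ind_{Q_\ell}*j_1,\qquad\text{so that}\qquad\|n_\ell\|\le C\|n_1\| .
\end{equation}

Given $F\in C_c^\infty((0,\mc T)\times\Omega_L)$, let $G$ solve
\begin{equation}
\label{e:bac}
\big(\partial_t+\Delta+L\,U(x_2/L)\,\partial_1\big)G=-F,\qquad G=0\ \text{ on the walls and at time }\mc T .
\end{equation}
We measure the smoothness of $F$ at the scale of $Q_r$ by
\[
\tn F_r:=\sum_{|\alpha|\le d+1}\|\partial_{(r)}^\alpha F\|,\qquad\partial_{(r)}:=(hr^3\partial_1,r\partial_2,\dots,r\partial_d).
\]
The estimates on $G$ that we need are collected in Lemma~\ref{l:reg}.

By the formula for the Green function of $-\partial_2^2$, the injection increases $\omega(G)$ at the mean rate $-\int\lambda_L\partial_2^2G\,dx$. Here $\lambda_L=\bar\lambda(x_2/L)$ for $1\le x_2\le L-1$, and $\lambda_L$ decreases linearly to zero in the boundary layers. It\^o's formula gives
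\begin{equation}
\label{e:ito}
\int_0^{\mc T}\omega_t(F_t)\,dt=\omega_0(G_0)-\ip{\lambda_L}{\partial_2^2G}+\mc B(F)+M(F),
\end{equation}
where $\mc B(F):=\int_0^{\mc T}\sum_ib_i\cdot\nabla G_t(x_i)\,dt$ and $M(F)$ is the final value of a martingale. We bound the force, initial, and noise terms in turn.

Add the particles of $\omega^\circ$ in random order. By \eqref{e:ar}, the addition of $x_j$ changes $\sum_ib_i\cdot\nabla G(x_i)$ by $\sum_i\beta_i\cdot(\nabla G(x_i)-\nabla G(x_j))$. By \eqref{e:vir}, the mean of this change is $\sigma_j:\nabla^2G(x_j)$, up to $\epsilon$ times the oscillation of $\nabla^2G$ on the unit ball around $x_j$. For $1\le\ell\le r$, Lemma~\ref{l:reg} then yields
\begin{equation}
\label{e:for}
\big|\mc B(F)-\ip{s_\ell}{\nabla^2G}\big|\le2\epsilon\Big\langle n_\ell,\osc_{x+2Q_\ell}\nabla^2G\Big\rangle\le C\epsilon\,\frac\ell r\,\|n_1\|\,\tn F_r .
\end{equation}

Let $\mc I:=\sup\{|\omega_0(G_0)|:\tn F_1\le1\}$. In case (S), $\mc I\le CL|\omega_0|$, so $\E\mc I^2=o(\mc N^2)$. In case (H), $\int(j_1*\omega_0)^2dx\le C'|\Omega_L|$, and Lemma~\ref{l:reg} gives
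\begin{equation}
\label{e:ini}
\Big|\omega_0(G_0)-\int(j_1*\omega_0)\,G_0\,dx\Big|\le C'\frac{\mc N}L\,\tn F_1 .
\end{equation}
Since $\int G_0^2\,dx\le CL^2\|F\|^2$, we get $\mc I\le C'\mc N$.

For the noise, note first that the drift of $\omega(x_2(L-x_2))$ is at most $(\lambda_0+\lambda_1)|\Omega_L|-2(1-\epsilon)|\omega|$. In both cases this implies
\begin{equation}
\label{e:num}
\E\int_0^{\mc T}|\omega_t|\,dt\le C'\mc N^2 .
\end{equation}
Let $O$ be an open set of space-time, and let $c\mapsto F$ be a linear map on $C_c^\infty(O)$ with $\tn F_r\le C\|c\|$. Fix an orthonormal basis $(c_n)$ of $L^2(O)$ in $C_c^\infty(O)$, with corresponding $F^n,G^n$, and put $M_*^2:=\sum_nM(F^n)^2$. Then $|M(F)|\le M_*\|c\|$ simultaneously for all $c$ in the span of the basis. At each point,
\[
\sum_n|\nabla G^n|^2\le d\sup_{\|c\|=1}\|\nabla G\|_\infty^2\le C/r .
\]
The same bound holds for $\sum_n(G^n)^2$ on the injection planes. Summing the quadratic variations and using \eqref{e:num},
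\begin{equation}
\label{e:noi}
\E M_*^2\le C'\mc N^2/r .
\end{equation}

\begin{lemma}
\label{l:apr}
If $\epsilon$ is small, then $\E\|n_1\|^2\le C'\mc N^2$.
\end{lemma}

\begin{proof}
Take $O=(0,\mc T)\times\{2/3<x_2<L-2/3\}$ and $F=j_1*c$. The left hand side of \eqref{e:ito} is $\ip{j_1*\omega}c$, while $n_1$ vanishes outside $O$ and $n_1\le j_1*\omega$. Take the supremum over the unit vectors in the span of the basis. By \eqref{e:for} with $\ell=r=1$,
\[
\|n_1\|\le C\big(\mc I+\|\lambda_L\|+\epsilon\|n_1\|\big)+M_* .
\]
Since $\|n_1\|$ is a.s.\ finite, the claim follows from \eqref{e:noi}.
\end{proof}

\subsection{Identification of the limit}

Let $(t,x)$ be uniform in $[0,\mc T]\times\Omega_L$, and put $s=t/L^2$ in case (H) and $s=0$ in case (S). Regard $\tau_x\omega_t^\circ$ as a periodic configuration in $\real^d$. By Lemma~\ref{l:apr}, its number of particles in any unit cube is bounded in $L^2$. We may thus fix a subsequence along which $(s,[x],\tau_x\omega_t^\circ)$ converges in law to some $(s,u,\eta)$. The limit is the same with $\omega_t$ in place of $\omega_t^\circ$.

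\begin{lemma}
\label{l:one}
Given $(s,u)$, the law of $\eta$ is a.s.\ a stationary state for the shear rate $U'(u_2)$.
\end{lemma}

\begin{proof}
Shifting $x$ by a fixed vector changes its law, and $[x]$, by $o(1)$. This gives translation invariance, and the second moments are finite by Fatou's lemma. For fixed $t'>0$, replace $(t,x)$ by $(t+t',x+t'LU(x_2/L)e_1)$. For the same reason the limit is unchanged.

In the frame that follows this point, the flow at $y$ is bounded by $h|y_2|$ and converges to $U'(u_2)y_2e_1$. Mark each particle present at time $t$ with its Brownian motion and its path during $[t,t+t']$. The marked configurations are tight, because the forces are bounded. By \eqref{e:num} and the Gaussian tails, the particles that start far from $x$, or are injected, reach a fixed bounded set with uniformly small probability. Every limit point is therefore a solution of \eqref{e:sde} starting from $\eta$. By the uniqueness in Lemma~\ref{l:dyn}, $(s,u,\eta_{t'})$ has the law of $(s,u,\eta)$.
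\end{proof}

We next check that $\varrho$ almost satisfies \eqref{e:ito}, uniformly over test functions of all wavelengths. Write $\Sigma(\varrho)$ for $\Sigma(\varrho,U'(x_2/L))$ and set
\[
Z(F):=\omega_0(G_0)-\ip{\lambda_L}{\partial_2^2G}+\ip{\Sigma(\varrho)}{\nabla^2G}-\ip\varrho F .
\]

\begin{lemma}
\label{l:con}
$\E\sup\{|Z(F)|:\tn F_1\le1\}=o(\mc N)$.
\end{lemma}

\begin{proof}
In case (S), $\varrho$ depends only on $x_2$. By \eqref{e:bac} and \eqref{e:sta},
\[
Z(F)=\omega_0(G_0)-\int\varrho\,G_0\,dx+\ip{\bar\lambda(x_2/L)-\lambda_L}{\partial_2^2G}.
\]
The first two terms are $o(\mc N)$ by the choice of $\mc T$, and the last is $O(\mc N/\sqrt L)$.

In case (H), take any sequence with $\tn{F^L}_1\le1$. Set $\tilde F(s,[x]):=\mc NF^L(L^2s,x)$ and $\tilde G(s,[x]):=\mc NL^{-2}G^L(L^2s,x)$. Then $\tilde F$ is bounded in $L^2((0,T)\times\Omega)$ and
\[
\big(\partial_s+U\partial_1+\Delta_\perp+L^{-4}\partial_1^2\big)\tilde G=-\tilde F .
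\]
By \eqref{e:max}, the functions $\tilde G$, $\nabla_\perp^2\tilde G$, $L^{-2}\partial_1\nabla_\perp\tilde G$, and $L^{-4}\partial_1^2\tilde G$ are bounded in $L^2$. The last two then converge weakly to zero. Again by \eqref{e:max}, and since $h_0>0$, both $\nabla_\perp\tilde G_0$ and $|\partial_1|^{1/4}\tilde G_0$ are bounded in $L^2(\Omega)$. So $\tilde G_0$ is precompact in $L^2(\Omega)$.

Along a subsequence, $\tilde F$ and $\tilde G$ converge weakly. Looking at each Fourier mode, we see that the limits form a test pair for \eqref{e:wea}, and that $\tilde G_0$ converges to the corresponding initial value. The rescaling of $j_1*\omega_0$ converges weakly in $L^2$ to $\rho_0$. By \eqref{e:ini}, $TZ(F^L)/\mc N$ thus converges to the difference of the two sides of \eqref{e:wea}, which is zero.
\end{proof}

The following statement plays the role of the two blocks estimate.

\begin{pro}
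\label{p:two}
Let $\mc D(\ell):=\limsup_L\mc N^{-1}\E\|n_\ell-\varrho\|$, along the fixed subsequence. If $\epsilon$ is small, depending only on $d$ and $\Theta$, then $\mc D(\ell)\to0$ as $\ell\to\infty$.
\end{pro}

\begin{proof}
By Lemma~\ref{l:apr} and \eqref{e:j}, $\mc D$ is bounded. On $\Omega_L$ let $e_\ell:=|s_\ell-\Sigma(n_\ell,U')|$. By Lemma~\ref{l:one} and Proposition~\ref{p:uni}, the conditional law of $\eta$ is a mixture of the ergodic states $\mu_{\rho,U'(u_2)}$. The mean ergodic theorem then shows that $e_\ell(t,x)\to0$ in probability, as first $L\to\infty$ and then $\ell\to\infty$. Since $e_\ell\le C\epsilon n_\ell$,
\[
|s_\ell-\Sigma(\varrho)|\le C\epsilon|n_\ell-\varrho|+e_\ell\wedge(C|\varrho|).
\]
Outside $\Omega_L$ this holds without the last term. As $\rho$ is a fixed function in $L^2$, we deduce
\begin{equation}
\label{e:one}
\limsup_L\mc N^{-1}\E\|s_\ell-\Sigma(\varrho)\|\le C\epsilon\,\mc D(\ell)+o_\ell(1).
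\end{equation}

Now let $r\ge\ell$. Let $\zeta(x_2)\in[0,1]$ vanish within distance $r$ of the walls and outside the channel, equal $1$ beyond distance $2r$, and be smooth at scale $r$. Take $F:=\zeta\,(j_{r^2}*c)$, so that $\tn F_r\le C\|c\|$ and $\omega(F)=\omega^\circ(F)$. By \eqref{e:ito},
\begin{align*}
\ip{n_{r^2}-\varrho}c={}&\ip{s_\ell-\Sigma(\varrho)}{\nabla^2G}+\big(\mc B(F)-\ip{s_\ell}{\nabla^2G}\big)+Z(F)+M(F)\\
&+\ip{j_{r^2}*((1-\zeta)\omega^\circ)}c+\ip{j_{r^2}*(\zeta\varrho)-\varrho}c .
\end{align*}
The measure $(1-\zeta)\omega^\circ$ lives in two strips of width $2r$. By \eqref{e:j} and the Cauchy--Schwarz inequality, $\|j_{r^2}*((1-\zeta)\omega^\circ)\|\le Cr^{-1/2}\|n_1\|$. Also $\|j_{r^2}*(\zeta\varrho)-\varrho\|=o(\mc N)$, by the continuity of translations in $L^2$. Take the supremum over unit vectors $c$ in the span of a basis, and then the expectation. By \eqref{e:one}, \eqref{e:max}, \eqref{e:for}, \eqref{e:noi}, and Lemma~\ref{l:con},
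\[
\mc D(r^2)\le C\epsilon\,\mc D(\ell)+o_\ell(1)+C'\big(\ell/r+r^{-1/2}\big).
\]
Letting $r\to\infty$ and then $\ell\to\infty$, we get $\limsup\mc D\le C\epsilon\limsup\mc D$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:ens}, \ref{t:sta}, and \ref{t:hyd}]
Proposition~\ref{p:two} implies the convergence of the empirical measure. It also gives $\E|(j_\ell*\eta)(0)-\rho(s,u)|\le\mc D(\ell)\to0$, so the density of $\eta$ is a.s.\ $\rho(s,u)$. By Lemma~\ref{l:one}, $\rho(s,u)\in\mc R_{U'(u_2)}$ almost everywhere, and the conditional law of $\eta$ is $\mu_{\rho(s,u),U'(u_2)}$. As the subsequence was arbitrary, Theorems~\ref{t:sta} and \ref{t:hyd} hold under ($*$).

Given $\rho\ge0$ and $\gamma$, apply this in case (S) with $U(y)=\gamma y$ and $\lambda_0=\lambda_1=\lambda:=\rho+\Sigma_{22}(\rho,\gamma)$. The profile is the constant $\rho$. Hence $\mc R_\gamma=[0,\infty)$.

Next let $\gamma_n\to\gamma$ and $\rho_n:=\bar\rho(\lambda,\gamma_n)$. For the rate $\gamma_n$, the mean density and mean virial per unit volume in the channel converge to $\rho_n$ and $\Sigma(\rho_n,\gamma_n)$, by local equilibrium and Lemma~\ref{l:apr}. Choose $L_n\uparrow\infty$ so that the errors are at most $1/n$. Case (S) also applies along this diagonal sequence, and gives the limits $\rho$ and $\Sigma(\rho,\gamma)$. Thus $\rho_n\to\rho$ and $\Sigma(\rho_n,\gamma_n)\to\Sigma(\rho,\gamma)$. With \eqref{e:lip}, this proves that $\Sigma$ is continuous. Only $\Theta=1$ was used, so Theorem~\ref{t:ens} is complete. It provides ($*$) for every $U$.
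\end{proof}

\section{Strong shear and migration}
\label{s:str}

\subsection{Poissonian limit}

Let $\mc P_\rho$ be the Poisson process of intensity $\rho$. We decrease $\epsilon_0$ if necessary, still depending only on $d$.

\begin{teo}
\label{t:poi}
For each $\rho\ge0$ and each additive $\Phi$, $\Phi[\mu_{\rho,\gamma}]\to\Phi[\mc P_\rho]$ as $|\gamma|\to\infty$. In particular $\mu_{\rho,\gamma}\to\mc P_\rho$ weakly.
\end{teo}

Let $P_t$ be the semigroup generated by $\mc A$. Then $P_tF(z)=\E F(e^{tA}(z+W_t))$, where $W_t$ is Gaussian with covariance $2\int_0^te^{-sA}e^{-sA^*}ds\ge tI/2$. Hence, uniformly in $\gamma$,
\begin{equation}
\label{e:smo}
\|\nabla P_tF\|_\infty\le Ct^{-1/2}\|F\|_\infty .
\end{equation}

\begin{lemma}
\label{l:var}
For $j\in C_c^\infty(\real^d)$ let $N_j:=\sum_{|\alpha|\le d}\|\partial^\alpha j\|_{L^1}$. If $\gamma\neq0$, then under $\mu_{\rho,\gamma}$
\[
\Var\omega(j)\le C\rho\,\big(\|j\|_{L^2}^2+|\gamma|^{-1/3}N_j^2\big).
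\]
\end{lemma}

\begin{proof}
Let $T\ge1$, let $c\in C_c^\infty((0,T)\times\real^d)$ have $L^2$ norm one, and apply Proposition~\ref{p:gra} with $F=j*c$. Set $f=F=0$ after time $T$. Integrating first in $k_2$, we find $\|\delta_0\|_{T,*}^2\le C|\gamma|^{-1/3}$. Hence $|g|\le C|\gamma|^{-1/6}N_j$ everywhere.

Let $\Gamma$ be the supremum of $|\nabla_zg_t(\omega,z)|$, equivalently of $|\nabla_if_t(\omega)|$, over all times and all finite configurations. It is finite, because by (F2) and (F3) the linearized drift is bounded in $\ell^1$, uniformly in the number of particles. By \eqref{e:g},
\[
g_t(\omega,\cdot)=\E_\omega\Big[P_1g_{t+1}(\omega_1,\cdot)+\int_0^1P_s\big(\Xi_{t+s}(\omega_s,\cdot)+F_{t+s}\big)\,ds\Big],\qquad|\Xi|\le2\epsilon\Gamma .
\]
We have $P_s[j(\cdot-x)](z)=(P_sj)(z-e^{-sA}x)$. By the Cauchy--Schwarz inequality, the gradient of the term with $F$ is then at most $(\int_0^\infty\|\nabla P_sj\|_{L^2}^2ds)^{1/2}\le\|j\|_{L^2}$. By \eqref{e:smo}, $\Gamma\le C\sup|g|+C\epsilon\Gamma+\|j\|_{L^2}$. For small $\epsilon$,
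\[
\sup|g|^2+\Gamma^2\le C\big(\|j\|_{L^2}^2+|\gamma|^{-1/3}N_j^2\big)=:\Gamma_*^2 .
\]

Start the process from $\mc P_\rho$ restricted to $\Lambda_R$, and let $Y(t,x):=\tau_x\omega_t^R(j)$. The Poisson Poincar\'e inequality \cite[Thm.~18.7]{LP} and It\^o's formula give
\[
\Var\ip Yc\le\rho\int_{\Lambda_R}\E g_0^2\,dz+2\E\int_0^T\sum_i|\nabla_if_t|^2dt .
\]
Both $g_0$ and $\nabla_if_t$ are linear in $c$. Summing over an orthonormal basis, as for \eqref{e:noi}, we obtain $\iint\Var Y\,dx\,dt\le C\rho R^dT\Gamma_*^2$. Keep only $x\in e^{tA}\Lambda_{R/2}$ and let $R\to\infty$. By Lemma~\ref{l:dyn} and the lower semicontinuity of the variance, $\Var\omega(j)\le C\rho\Gamma_*^2$ under $T^{-1}\int_0^T(\mc P_\rho)_t\,dt$. Here we used that the mean of $\omega(j)$ does not depend on $t$. As $T\to\infty$ this law converges to $\mu_{\rho,\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poi}]
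Let $S_\gamma$ be the spectral measure of $\mu_{\rho,\gamma}$. By Lemma~\ref{l:var}, its mass on unit cubes is bounded uniformly in $|\gamma|\ge1$. Any vague limit $S_\infty$ satisfies $\int|\hat j|^2dS_\infty\le C\rho\|j\|_{L^2}^2$. Stretching $j$ in the first direction, we see that $S_\infty(\{k_1=0\})=0$. For fixed $T$, the function $K_T$ decreases to zero off this hyperplane as $|\gamma|\to\infty$. Hence $\int K_T\,(dS_\gamma+dk)\to0$, and Proposition~\ref{p:sta} gives
\[
\lim_{|\gamma|\to\infty}\frac1T\int_0^T\big|\Phi[\mu_{\rho,\gamma}]-\Phi[(\mc P_\rho)_t]\big|\,dt=0\qquad\text{for every }T>0 .
\]
Let $\Phi_t^0(\omega)$ be the mean of $\Phi$ at time $t$ for the system without forces. By \eqref{e:smo}, $|\nabla_i\Phi_t^0|\le Ct^{-1/2}\|\Phi\|$. Duhamel's formula then gives $|\E_\omega\Phi(\omega_t)-\Phi_t^0(\omega)|\le C\epsilon\sqrt t\,\|\Phi\|\,|\omega|$. The system without forces preserves $\mc P_\rho$. So by \eqref{e:loc}, uniformly in $\gamma$,
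\[
\big|\Phi[(\mc P_\rho)_t]-\Phi[\mc P_\rho]\big|\le C\epsilon\rho\sqrt t\,\|\Phi\| .
\]
We conclude by letting $T\to0$.
\end{proof}

\subsection{Migration in a Poiseuille flow}

Consider the forces of Remark~\ref{r:wr}, with $\vartheta$ small, and let $V(x):=\mc H(\delta_0+\delta_x)-2\mc H(\delta_0)$ be the interaction of an isolated pair. It is not identically zero in either of the two examples given there.

\begin{teo}
\label{t:mig}
As $\lambda\downarrow0$,
\[
\bar\rho(\lambda,0)-\lim_{|\gamma|\to\infty}\bar\rho(\lambda,\gamma)=\frac{\lambda^2}2\int\big(e^{-V}-1+V\big)\,dx+o(\lambda^2).
\]
In particular, let $V\not\equiv0$, let $\lambda_0=\lambda_1=\lambda>0$ be small, and let $U(y)=\alpha y(1-y)$. For each $\delta>0$ and all large $\alpha$, the stationary density of Theorem~\ref{t:sta} is strictly larger in a neighborhood of $u_2=1/2$ than anywhere in $\{|u_2-1/2|\ge\delta\}$.
\end{teo}

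\begin{proof}
Subtract $|\omega|\mc H(\delta_0)$ from $\mc H$. Then $D_x\mc H$ is bounded, and it vanishes when no particle is near $x$. On a torus, the grand canonical Gibbs measure with activity $z$ is invariant for $\gamma=0$. It satisfies the Georgii--Nguyen--Zessin identity \cite{NZ}
\[
\E\sum_if(x_i,\omega-\delta_{x_i})=z\int\E\big[e^{-D_x\mc H(\omega)}f(x,\omega)\big]\,dx ,
\]
so its $n$-point correlation functions are at most $(C'z)^n$. A limit point as the torus grows is a state that satisfies the same identity. It is stationary, by the argument of Lemma~\ref{l:one}. Adding a particle does not change $\rho(\omega)$, so the identity survives conditioning on the density. Hence it holds for $\mu_{\rho,0}$, for some $\rho$. As $z\to0$ it gives $\rho=z+O(z^2)$, and a pair correlation function $z^2e^{-V}+O(z^3)$.

The share $\sigma_j$ equals $-\frac12\sum_{i\neq j}\nabla V(x_i-x_j)\otimes(x_i-x_j)$, unless at least two other particles lie within distance $2$ of $x_j$. The error is bounded by a constant times the number of such pairs of particles. Integrating by parts,
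\[
\Sigma_{22}(\rho,0)=-\frac{z^2}2\int x_2\,\partial_2V\,e^{-V}dx+O(z^3)=\frac{z^2}2\int(1-e^{-V})\,dx+O(z^3).
\]
By \eqref{e:lip}, $\Sigma_{22}(z,0)$ differs from this by $O(z^{5/2})$. The same computation for $\mc P_z$, with Theorem~\ref{t:poi}, gives
\[
\lim_{|\gamma|\to\infty}\Sigma_{22}(z,\gamma)=\frac{z^2}2\int V\,dx+O(z^3).
\]
The functions $\Pi_{22}(\cdot,\gamma)$ are uniformly bi-Lipschitz, and inverting them proves the expansion. Its coefficient is positive unless $V\equiv0$. The last statement follows because the stationary profile is $\bar\rho(\lambda,\alpha(1-2u_2))$, which is continuous by Theorem~\ref{t:ens}.
\end{proof}

\appendix

\section{Estimates for a single particle}
\label{a:one}

Consider either $I=\real$ with a linear function $v$, in which case $a:=0$, or $I=(0,L)$ with $v(y)=k_1L\,U(y/L)$, in which case $a:=|k_1|h_0/L$. In the second case
\begin{equation}
\label{e:a}
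|v'|/L+|v''|+L|v'''|\le a\le\Theta\,\big(|v'|/L+|v''|\big).
\end{equation}
For $q\ge0$ let $H:=-\partial_y^2+q$. On a Fourier mode in the other variables, the free generator is $-H+iv$. Given $N\ge1$, define
\[
\kappa:=\big(v'^2+(Na)^{3/2}\big)^{1/6},\qquad\theta:=\frac{v'}{\kappa^2},\qquad
\mc Q:=H+5\kappa^2+i\Big(\theta\partial_y+\frac{\theta'}2\Big),
\]
with $\theta:=0$ if $\kappa\equiv0$. The operator $\mc Q$ is symmetric on functions that vanish at the endpoints.

\begin{lemma}
\label{l:hyp}
There are $N$ and $C$, depending only on $\Theta$ and universal if $I=\real$, with the following property. Let $G$ be smooth and vanish at the endpoints of $I$, or be a Schwartz function if $I=\real$. Then $\ip{\mc QG}G$ lies between $\frac12$ and $6$ times $\|G'\|^2+q\|G\|^2+\|\kappa G\|^2$, and for $F\in L^2(I)$
\[
2\rp\ip{\mc QG}{-HG+ivG+F}\le-C^{-1}\big(\|HG\|^2+\|\kappa G'\|^2+\|\kappa^2G\|^2\big)+C\|F\|^2 .
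\]
\end{lemma}

\begin{proof}
The first claim follows from $|\theta|\le\kappa$. Since $|v'|\le\kappa^3$ and $\kappa^4\ge Na$, we have $\kappa'^2+\theta'^2\le5a/N$. Let $W:=\|\kappa\theta G\|$, so that $W^2=\int\theta v'|G|^2$, and let $\mc SG:=i(\theta G'+\theta'G/2)$. Integration by parts and Young's inequality give
\begin{align*}
2\rp\ip{\mc SG}{ivG}&=-W^2,\\
2\rp\ip{HG}{ivG}&\le2\int|v'GG'|\le\tfrac12W^2+2\|\kappa G'\|^2,\\
-2\rp\ip{\mc SG}{HG}&\le\|HG\|^2+2\|\kappa G'\|^2+\tfrac12\|\theta'G\|^2,\\
-2\rp\ip{5\kappa^2G}{HG}&\le-5\|\kappa G'\|^2+20\|\kappa'G\|^2 .
\end{align*}
Therefore
\begin{equation}
\label{e:dis}
2\rp\ip{\mc QG}{-HG+ivG}\le-\|HG\|^2-\|\kappa G'\|^2-\tfrac12W^2+\frac{100a}N\|G\|^2 .
\end{equation}
We claim that $a\|G\|^2\le C(W^2+\|\kappa G'\|^2)$, with $C$ independent of $N$. Assume $a>0$. By \eqref{e:a} and the identity $\int v''^2|G|^2=-\int v'(v''|G|^2)'$,
\[
a\|G\|^2\le C\int|v'G|\,\big(|G|/L+|G'|\big)\le CW\big(\|\kappa G\|/L+\|\kappa G'\|\big).
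\]
By the Poincar\'e inequality, $\|\kappa G\|/L\le\|(\kappa G)'\|\le\|\kappa G'\|+\sqrt{5a}\,\|G\|$, and the claim follows. Now fix $N$ so large that the last term in \eqref{e:dis} is absorbed. To conclude, note that $\|\kappa^2G\|^2\le W^2+Na\|G\|^2$, and that $\|\mc QG\|\le C(\|HG\|+\|\kappa G'\|+\|\kappa^2G\|)$.
\end{proof}

\begin{lemma}
\label{l:reg}
Let $G$ solve \eqref{e:bac}. Then
\begin{equation}
\label{e:max}
\|\nabla^2G\|^2+\sup_t\int\Big(|\nabla G_t|^2+\sqrt{h_0/L}\;\big||\partial_1|^{1/4}G_t\big|^2\Big)dx\le C\|F\|^2 .
\end{equation}
Moreover, if $1\le\ell\le r$ and $L$ is large in terms of $r$ and $h$,
\[
\Big\|\osc_{x+2Q_\ell}\nabla^2G\Big\|\le C\,\frac\ell r\,\tn F_r,\qquad
\sup_t\int\sup_{x+2Q_r}|\nabla G_t|^2\,dx\le C\tn F_r^2 .
\]
In particular $\|\nabla G\|_\infty^2\le C\tn F_r^2/r$. The constants depend only on $d$ and $\Theta$.
\end{lemma}

\begin{proof}
For each Fourier mode, $-\frac d{dt}\ip{\mc QG}G$ is the left hand side in Lemma~\ref{l:hyp}. Integrate in time and sum over the modes. Since $G$ vanishes on the walls, $\|\nabla^2G\|=\|\Delta G\|$. Together with $\kappa^2\ge\sqrt a$, this gives \eqref{e:max}. Derivatives in time and in the periodic variables commute with the equation, so $G$ is smooth up to the walls.

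The equation shows that $\partial_2^2G$ vanishes on the walls. On each mode it solves \eqref{e:bac} with source $F''+2iv'G'+iv''G$. We have $|v'|\le\kappa^3$, $|v''|\le\kappa^4$, and $r^2\kappa^2\le C(1+hr^3|k_1|)$ for $r\le L$. By the dissipation terms in Lemma~\ref{l:hyp}, the source for $r^2\partial_2^2G$ has therefore norm at most
\[
C\big(\|F\|+\|r^2\partial_2^2F\|+\|hr^3\partial_1F\|\big).
\]
Apply \eqref{e:max} to $G$, to $r^2\partial_2^2G$, and to their derivatives in the periodic variables. With the interpolation inequality $r\|f'\|\le C(\|f\|+r^2\|f''\|)$ on $(0,L)$, we obtain
\[
\|\partial_{(r)}^\alpha\nabla^2G\|^2+\sup_t\int|\partial_{(r)}^\alpha\nabla G_t|^2dx\le C\tn F_r^2,\qquad\alpha\in\{0,1\}^d .
\]
Only one derivative in $x_2$ occurs in $\partial_{(r)}^\alpha$, so these bounds are preserved by even reflection. It remains to use \eqref{e:sob}, rescaled to $x+2Q_\ell$ or to $x+2Q_r$, and to integrate in $x$. For $\alpha\neq0$, passing from $\partial_{(r)}^\alpha$ to $\partial_{(\ell)}^\alpha$ gains a factor $\ell/r$ at least.
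\end{proof}

\section{Widom--Rowlinson forces}
\label{a:wr}

We verify the assumptions for the forces of Remark~\ref{r:wr}, namely
\[
b_i=\vartheta\int\Psi'(\chi*\omega(y))\,\nabla\chi(y-x_i)\,dy .
\]
Smoothness and locality are clear, and (F2) follows from the translation invariance of $\mc H$. By the decay of the derivatives of $\Psi$, the sums in (F1) and (F3) are bounded by a constant times
\[
\vartheta\,\sup_{\omega,z}\int_{|y-z|\le1}e^{-\chi*\omega(y)}\sum_i|\nabla\chi(y-x_i)|\,dy .
\]
We show that this supremum is finite. Choose $\delta>0$ so that $\chi>0$ on the closed ball of radius $3\delta$. Split the relevant particles into a bounded number of groups, each contained in a ball of radius $\delta$. Since $\chi\ge0$, it is enough to treat one group. Let $x_0$ be the center of its ball and $v:=\sum_i\chi(\cdot-x_i)$ its field.

If $|y-x_0|\le2\delta$, then $\sum_i|\nabla\chi(y-x_i)|$ is at most a constant times $v(y)$, and $ve^{-v}\le1$. If $|y-x_0|>2\delta$, each vector $y-x_i$ makes an angle at most $\pi/6$ with $y-x_0$. As $\chi$ is radial and non-increasing, $\sum_i|\nabla\chi(y-x_i)|\le-2\partial_rv$, where $\partial_r$ is the radial derivative from $x_0$. The integral of $-e^{-v}\partial_rv$ along each ray is at most $1$, which completes the proof.

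\end{document}
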